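\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\ind}{\operatorname{ind}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}\newcommand{\Sc}{\mathscr S}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Hook-type Whittaker models]{Hook-type Whittaker models and relative Langlands duality: a direct proof}
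\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan and Wang showed that the hook-type generalised Whittaker models of orthogonal and symplectic groups come in pairs, as relative Langlands duality predicts. We prove their theorem from a single orbit computation on tuples of vectors. Applied to one member of a dual pair, the computation transfers the models. Applied to the other, it shows that the theta lifts do not vanish. We also recover their list of possible even nilpotent orbits without the classification of spherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

The relative Langlands program asks which irreducible representations of a reductive $p$-adic group $G$ occur in a given multiplicity-free $G$-module. The answer is expected to be the image of a functorial lifting. The generalised Whittaker models, attached to nilpotent orbits, are a basic supply of such modules.

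\subsection{BZSV duality and \cite{GW}}
Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} regard these modules as quantizations of \emph{hyperspherical} $G$-varieties. They propose a duality with hyperspherical varieties of the dual group, under which each variety describes the spectrum of its partner. For orthogonal and symplectic groups, Gan and Wang \cite{GW} obtained two results.

\begin{itemize}
\item[(a)] An even nilpotent orbit that comes from a hyperspherical variety belongs to a short list \cite[Theorems 5.5 and 5.6]{GW}.
\item[(b)] The models of hook type come in dual pairs. Precisely, their irreducible quotients are theta lifts from the predicted group, and theta lifts of generic representations occur among these quotients \cite[Theorems 7.2 and 7.6]{GW}.
\end{itemize}

Their proof of (a) inspects the tables of smooth affine spherical varieties in \cite{KVS}. Their proof of the main theorem (b) rests on the transfer theorem of Gomez and Zhu \cite{GZ,Zh} and on Baki\'c's non-vanishing theorem \cite{Ba}. The first of these is proved by induction through a sequence of mixed models of the Weil representation. The second uses the standard module conjecture.

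\subsection{The result of this paper}
We prove (a) and (b) without these three inputs. The statements are Theorem~\ref{thm:list} and Theorems~\ref{thm:even} and~\ref{thm:odd}.

The point of our proof of (b) is that a hook-type model of the isometry group of a space $E$ is determined by a tuple $z\in E^n$, in the same way for orthogonal and for symplectic $E$. Witt's theorem then exhibits the model as a quotient of the Schwartz space $\Sc(E^n)$. This is Proposition~\ref{prop:key}, and it gives the transfer of models in the ordinary Schr\"odinger model. The regular orbit is itself of hook type, so the same proposition gives the non-vanishing. Beyond elementary facts on smooth representations, we quote only Howe duality, the formulas of the Schr\"odinger model and the description of contragredients. In the metaplectic case the argument also removes the hypothesis $\theta_\psi(\sigma)\neq0$ made in \cite{GW}.

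For (a), the tables are replaced by one invariant function and one inequality.

Two boundary cases need care. For the pair $(\Sp_{2k},\O_{2k})$, genericity must include invariance under a reflection. This is built into \cite[Definition 2.2]{GW} and cannot be omitted (Remark~\ref{rem:sign}). In (a), the partition $[3^4]$ of $\Sp_{12}$ passes the sphericity test used in \cite{GW}. We exclude it by the connectedness condition in the definition of a hyperspherical variety (Remark~\ref{rem:3333}).

\subsection{Earlier work}
The technique of fixing a Gram matrix and discarding linearly dependent tuples is classical. The closest earlier computations are those of Furusawa \cite{Fu}, Ginzburg--Rallis--Soudry \cite{GRS} and Mao--Rallis \cite{MR}. Haan and Kwon \cite{HK} give a recent global treatment, using mixed models and handling the Bessel and Fourier--Jacobi cases separately.

As a statement, Proposition~\ref{prop:key}(ii) is a case of the work of Gomez and Zhu; see also \cite[\S3.1]{GW2}. That a transfer of models yields non-vanishing is noted in the introduction of \cite{GZ}. Finer results on lifts of generic representations are in \cite{Ba,BH}. Writing the symplectic model as an induction from a character is an observation of \cite{GW}, which we reprove. Further classification results, again based on tables, are in \cite{TWZ}.

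What we add is the reduction of every case of (b), non-vanishing included, to one computation, together with the elementary proof of (a).

\subsection{Organisation of the paper}
Section~\ref{sec:orbits} describes the models and Section~\ref{sec:list} proves (a). Section~\ref{sec:theta} contains the orbit computation, and Section~\ref{sec:hook} deduces (b). These last two sections do not use Section~\ref{sec:list}.

\subsection{Notation and conventions}
Section~\ref{sec:list} is over $\C$. Elsewhere the base field $F$ is a finite extension of $\mathbb Q_p$, with a non-trivial additive character $\psi$. Representations are smooth, and those of metaplectic groups are genuine. We write $\ind$ for unnormalised compact induction and $\Sc(Z)$ for the locally constant compactly supported functions on $Z$. Twisted coinvariants under a unipotent group form an exact functor \cite[\S2]{BZ}.

\section{Nilpotent orbits and generalised Whittaker models}\label{sec:orbits}

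\subsection{Preliminaries on nilpotent orbits}
Let $G$ be the isometry group of a non-degenerate orthogonal or symplectic space $E$, and let $\gamma=\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple in $\g$. Write $E(j)$ and $\g_j$ for the weight spaces of $h$. Let $L$ and $M_\gamma$ be the centralisers of $h$ and $\gamma$. Put $U=\exp\g_{\ge1}$ and $U^+=\exp\g_{\ge2}$. The group $U^+$ has the character
\[ \chi_\gamma(\exp u)=\psi\big(\tfrac12\tr(fu)\big). \]

\subsection{Hook-type orbits}
We say that $\gamma$ is of \emph{hook type} if $E=I\perp I^\perp$, with $\gamma$ acting irreducibly on $I$ and trivially on $I^\perp$. When $\dim I=1$, the line $I$ is part of the data. Let $H$ be the isometry group of $I^\perp$. Put $R=HU^+$, and extend $\chi_\gamma$ to $R$ trivially on $H$. Define $n$ and $c$ by
\[
\begin{cases}
\dim I=2n-1,\quad c=1 & \text{if $E$ is orthogonal},\\
\dim I=2n-2,\quad c=\frac12 & \text{if $E$ is symplectic}.
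\end{cases}
\]

Choose a highest weight vector $z_1\in I$ and put $z_{i+1}=fz_i$. We call $z=(z_1,\dots,z_n)\in E^n$ a \emph{frame} of $\gamma$. Its first $n-1$ members span the positive weight spaces of $E$, and $z_n$ has weight $0$ or $-1$. So, up to symmetry, the only non-zero pairing within the frame is
\begin{equation}\label{eq:gram}
\pr{z_n,z_n}\ \ (E\text{ orthogonal}),\qquad \pr{z_{n-1},z_n}\ \ (E\text{ symplectic}).
\end{equation}

Let $A\subset\GL_n(F)$ be the group of upper unitriangular matrices. It acts on $E^n$ from the right, commuting with $G$. It has the character
\[ \psi_A(a)=\psi(a_{12}+\dots+a_{n-2,n-1}+c\,a_{n-1,n}). \]

\begin{lem}\label{lem:frame}
We have $R=\{g\in G: gz\in zA\}$. If $gz=za$ with $a\in A$, then $\chi_\gamma(g)=\psi_A(a)$.
\end{lem}

\begin{proof}
The right side is a group containing $H$ and $U^+$. An element $g$ of it preserves the weight filtration, so $g=l\exp(v)u$ with $l\in L$, $v\in\g_1$ and $u\in U^+$. We may assume $u=1$. Comparing weights in $gz_i$ gives $lz_i=z_i$ and $vz_i=0$ for $i\le n$.

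Thus $l$ fixes $z_n$ and all vectors of positive weight. By duality it fixes those of negative weight, so $l\in H$. If $E$ is orthogonal, then $\g_1=0$. If $E$ is symplectic, then $v$ is determined by its component $Fz_n=E(-1)\to E(0)$. In both cases $v=0$.

For $u\in\g_{\ge2}$, let $u_i$ be the coefficient of $z_i$ in $uz_{i+1}$, and put $d=\dim I$. Then $\tr(fu)=u_1+\dots+u_{d-1}$. The numbers $\pr{z_i,z_{d+1-i}}$ agree up to alternating signs and $u$ is skew, so $u_i=u_{d-i}$. Hence $\frac12\tr(fu)=u_1+\dots+u_{n-2}+cu_{n-1}$.
\end{proof}

\subsection{Generalised Whittaker models}
For $\gamma$ of hook type, set
\[ W_\gamma=\ind_R^G\chi_\gamma . \]
For orthogonal $E$ we have $U=U^+$, and this is the representation $W_{\gamma,\mathrm{triv},\psi}$ of \cite{GW}.

For symplectic $E$ we have $H=\Sp(\g_1)$. Let $\nu$ be the Heisenberg--Weil representation of $\widetilde HU$ on which $U^+$ acts by $\chi_\gamma$. Let $\rho$ be the contragredient of $\nu|_{\widetilde H}$, with $U$ acting trivially. The model of \cite{GW} is $W_{\gamma,\rho,\psi}=\ind_{HU}^G(\rho\otimes\nu)$.

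\begin{lem}\label{lem:FJ}
For symplectic $E$, we have $W_{\gamma,\rho,\psi}\cong W_\gamma$.
\end{lem}

\begin{proof}
The contraction $\rho\otimes\nu\to\C$ is $(R,\chi_\gamma)$-equivariant, so it induces an $HU$-map $\rho\otimes\nu\to\Ind_R^{HU}\chi_\gamma$. Regard the target as a space of functions on $\g_1=F^r\times F^r$. In the Schr\"odinger model $\rho\otimes\nu=\Sc(F^r\times F^r)$, and the map sends $\varphi$ to
\[ (x,y)\mapsto\int_{F^r}\varphi\big(t-\tfrac x2,\,t+\tfrac x2\big)\,\psi(y\cdot t)\,dt. \]
This is a change of variables followed by a partial Fourier transform. It is therefore a bijection onto $\Sc(\g_1)=\ind_R^{HU}\chi_\gamma$. Now induce to $G$.
\end{proof}

\section{Hyperspherical Whittaker models}\label{sec:list}

We use the following from \cite[\S\S3.4--3.6]{BZSV}. On a hyperspherical $G$-variety $M$, by definition, the generic orbits are coisotropic and the generic stabiliser is connected. The structure theory provides a triple $\gamma$, a reductive subgroup $H\subset M_\gamma$ and a symplectic $H$-module $S$ such that $HU\backslash G$ is spherical and
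\begin{equation}\label{eq:M}
M\cong\big(S\times_{\h^*}(f+\g^e)\big)\times^HG\cong(S\oplus\g^e/\h)\times^HG .
\end{equation}
In this section $H$ denotes this subgroup. The triple $\gamma$ is \emph{even} if all parts of its partition have the same parity.

\begin{thm}\label{thm:list}
Let $M$ be a hyperspherical $G$-variety whose triple is even, with partition $\lambda$.
\begin{itemize}
\item If $G=\O_m$, then $\lambda$ is $[2^a]$, $[m-b,1^b]$, $[3,3]$, $[4,4]$ or $[6,6]$.
\item If $G=\Sp_m$, then $\lambda$ is $[2^a]$, $[3,3,1^b]$, $[5,5,1^b]$, $[1^m]$ or $[m]$, where $b\ge0$ is even.
\end{itemize}
\end{thm}

\begin{proof}
Flag varieties and their orbits are taken for identity components. The group $HU$ has a dense orbit on the flag variety of $G$. The open $LU$-orbit there maps equivariantly onto the flag variety $\mathcal F$ of $L$, on which $U$ acts trivially. So $H$ has a dense orbit on $\mathcal F$. Consequently \emph{$M_\gamma$ has a dense orbit on the target of any dominant equivariant rational map from $\mathcal F$}. Recall that $L$ is the product of the groups $\GL(E(i))$, $i>0$, and the isometry group of $E(0)$.

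\smallskip
\emph{Step 1: the parts greater than $1$ are all equal.}
Suppose that $j>1$ is a part and that there is a larger one. The form $\beta(x,y)=\pr{x,f^{j-1}y}$ on $E(j-1)$ is non-degenerate, $M_\gamma$-invariant, and symmetric or alternating. The rows of length $j$ and the longer rows split $E(j-1)$ into two non-zero orthogonal $M_\gamma$-stable summands. Write $\beta=\beta_1+\beta_2$ accordingly.

The ratio $\beta_1/\beta$ is an invariant rational function on the lines of $E(j-1)$ in the symmetric case, and on its planes in the alternating case. It takes both values $0$ and $1$. So there is no dense orbit, a contradiction.

\smallskip
\emph{Step 2: a dimension count.}
Now $\lambda=[j^a,1^b]$ with $j\ge2$, and $b=0$ if $j$ is even. The cases $a\le1$ are listed, so let $a\ge2$. Let $C$ and $D$ be the multiplicity spaces, of dimensions $a$ and $b$, and let $K$ be the isometry group of $C$. The space $C$ has the same type as $E$ for odd $j$, and the opposite type for even $j$.

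The positive weight spaces are $t=\lfloor j/2\rfloor$ copies of $C$, and $E(0)=C\perp D$ for odd $j$. The flag variety of the isometry group of $E(0)$ dominates the following $K$-variety $Y$.
\[
\begin{array}{l|l|c}
\text{case} & Y & \dim Y\\ \hline
j\text{ even} & \text{a point} & 0\\
j\text{ odd},\ b=0,\ C\text{ orthogonal} & \text{flag variety of }K & \lfloor (a-1)^2/4\rfloor\\
j\text{ odd},\ b=0,\ C\text{ symplectic} & \text{flag variety of }K & a^2/4\\
b>0,\ C\text{ orthogonal} & \text{all lines in }C & a-1\\
b>0,\ C\text{ symplectic} & \text{all flags (line}\subset\text{plane) in }C & 2a-3
\end{array}
\]
In the last two rows the map is projection to $C$. It is dominant because adding vectors of $D$ can make any vector of $C$ isotropic, respectively any two vectors of $C$ orthogonal. Counting also the $t$ flag varieties of $\GL(C)$, we get
\[ t\binom a2+\dim Y\le\dim K . \]

If $C$ is orthogonal, then $\dim K=\binom a2$, so $t=1$ and $\dim Y=0$. This leaves $[2^a]$ for $\Sp_m$ and $[3,3]$ for $\O_m$.

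If $C$ is symplectic, the inequality reads $(t-1)\binom a2+\dim Y\le a$. For $a=2$ it leaves $j=2,4,6$ for $\O_m$ and $j=3,5$ for $\Sp_m$. For $a\ge4$ it forces $t=1$. Then either $\lambda=[2^a]$, or $j=3$, $b=0$ and $a=4$.

\smallskip
\emph{Step 3: the partition $[3^4]$ of $\Sp_{12}$ does not occur.}
Here $\dim\mathcal F=10$, so $H=M_\gamma=\Sp_4$. Decomposing $\g=\Sym^2(\C^3\otimes C)$ gives $\g^e/\h\cong\Sym^2C\oplus\bigwedge^2C$. The stabiliser in $H$ of a generic vector of $\Sym^2C$ is a maximal torus. In this torus only $\pm1$ fix a generic vector of $\bigwedge^2C$. By \eqref{eq:M}, the generic stabiliser on $M$ is therefore finite, and it is $\{\pm1\}$ if $S=0$. Moreover
\[ \dim M=\dim S+16+78-10=\dim S+84. \]

Let $x\in M$ be generic and let $\mu$ be the moment map. As the stabiliser is finite, $d\mu_x$ is onto, and so $\mu(x)$ is regular. Coisotropy gives $\ker d\mu_x=(\g x)^\perp\subset\g x$. Hence $\ker d\mu_x=\g_{\mu(x)}x$, which has dimension $6$. Thus $\dim M=78+6$ and $S=0$. The generic stabiliser is then disconnected, a contradiction.
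\end{proof}

\begin{rem}\label{rem:3333}
For $[3^4]$ with $H=\Sp_4$ and $S=0$, the space $\ker d\mu_x$ has dimension $6$ and contains $\g_{\mu(x)}x$. So this variety is coisotropic. If the connectedness condition is disregarded, $[3^4]$ must be added to the list. Compare the model for $\mathrm{GSp}_{12}$ in \cite{MWZ}.
\end{rem}

\section{Theta correspondence}\label{sec:theta}

\subsection{Howe duality and the Schr\"odinger model}
Let $E'$ be a split space of dimension $2n$, of the type opposite to $E$. Let $G'$ be its isometry group, replaced by $\Mp(E')$ if $\dim E$ is odd. We use the unique lifts of unipotent subgroups to this cover. Let $\omega$ be the Weil representation of $G\times G'$ attached to $\psi$. We need three standard facts.

\smallskip
\noindent\textbf{(T1)} \cite{Ku,MVW,Wa,GT}.
For $\pi\in\Irr(G)$, the maximal $\pi$-isotypic quotient of $\omega$ is $\pi\otimes\Theta(\pi)$, where $\Theta(\pi)$ has finite length. If $\Theta(\pi)\ne0$, it has a unique irreducible quotient $\theta_\psi(\pi)$. The same holds with $G$ and $G'$ exchanged. Thus $\pi=\theta_\psi(\sigma)$ exactly when $\pi\otimes\sigma$ is a quotient of $\omega$.

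\smallskip
\noindent\textbf{(T2)} \cite[Chapter 2]{MVW}.
Let $E'=X\oplus X^*$ be a polarisation, with bases satisfying $\pr{v_i,v_j^*}=\delta_{ij}$. View $A$ as a subgroup of $\GL(X)$. The unipotent radical $N_X$ of the stabiliser of $X$ consists of the elements $1+u$ with $uX=0$ and $uv_j^*=\sum_iu_{ij}v_i$. Here $(u_{ij})$ is any matrix with the same symmetry as the form on $E$. Then $\omega=\Sc(E^n)$, and for $g\in G$ and $a\in A$,
\begin{align*}
\omega(g,a)\Phi(t)&=\Phi(g^{-1}ta),\\
\omega(1+u)\Phi(t)&=\psi\Big(-\tfrac12\sum_{i,j}u_{ij}\pr{t_j,t_i}\Big)\Phi(t).
\end{align*}
Symmetrically, if $E$ is split of dimension $2m$, then $\omega|_{G'}$ is the linear action on $\Sc(E'^m)$. If $E=E_1\perp E_2$, then $\omega|_{G'}$ is the tensor product of the representations attached to $E_1$ and $E_2$.

\smallskip
\noindent\textbf{(T3)} \cite[4.II.1]{MVW}, \cite{Su}.
Let $\sigma\in\Irr(G')$. If $E'$ is orthogonal, then $\sigma^\vee\cong\sigma$. If $E'$ is symplectic, then $\sigma^\vee$ is the conjugate of $\sigma$ by any similitude of factor $-1$.

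\subsection{Transfer of nilpotent orbits}
Let $\gamma'=\{e',h',f'\}$ be a regular triple for $E'$. Choose a vector $v_1$ of highest weight and put $v_i=f'^{\,i-1}v_1$ for $i<n$. We complete this to a polarisation as follows.
\begin{itemize}
\item If $E'$ is symplectic, the partition is $[2n]$. Put $v_n=f'^{\,n-1}v_1$, and let $X^*$ be the sum of the negative weight spaces.
\item If $E'$ is orthogonal, with $n\ge2$, the partition is $[2n-1,1]$. The hyperbolic plane $E'(0)$ is spanned by $y=f'v_{n-1}$ and a vector $w$ killed by $\gamma'$. Scale $w$ so that $y\pm w$ are isotropic. Put $v_n=y+w$, and let $X^*$ be spanned by $y-w$ and the negative weight spaces. Let $s$ be the reflection in $w$.
\end{itemize}

The maximal unipotent subgroup attached to $\gamma'$ is $N=A\ltimes N_X$. The $X\to X$ block of $f'$ sends $v_i$ to $v_{i+1}$ for $i\le n-2$, sends $v_{n-1}$ to $cv_n$, and kills $v_n$. Taking traces gives
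\begin{equation}\label{eq:chi}
\chi_{\gamma'}|_A=\psi_A,\qquad
\chi_{\gamma'}(1+u)=\psi\Big(\tfrac12\sum_{i,j}u_{ij}\pr{v_j,f'v_i}\Big).
\end{equation}

\begin{definition}
A hook-type triple $\gamma$ for $E$ \emph{matches} $\gamma'$ if it has a frame $z\in E^n$ with
\begin{equation}\label{eq:match}
\pr{z_i,z_j}=\pr{v_i,f'v_j}\qquad(1\le i,j\le n).
\end{equation}
\end{definition}

For weight reasons this is a single equation, for the pairing \eqref{eq:gram}. It identifies the forms on the multiplicity lines of the two long rows, which is the moment map transfer of \cite[\S6.3]{GW}. In terms of a map $T:E'\to E$ lowering weights by one, with $T^*T=f'$ and $TT^*=f$, the frame is $z_i=Tv_i$.

The scaling of the invariant forms on $\g$, $\g'$ and $E\otimes E'$ is left implicit in \cite{GW}. We have fixed it above. Other choices only relabel the rational orbits, and we allow all of these.

\subsection{The orbit computation}

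\begin{prop}\label{prop:key}
Let $\gamma$ be of hook type, with frame $z\in E^n$.
\begin{itemize}
\item[(i)] Let $Z\subset E^n$ be the closed set of tuples with the same Gram matrix as $z$. Then $\Sc(Z)_{A,\psi_A^{-1}}\cong W_\gamma$. In particular, $W_\gamma$ is a quotient of the $G$-module $\Sc(E^n)$.
\item[(ii)] If $\gamma$ matches $\gamma'$, then $\omega_{N,\chi_{\gamma'}^{-1}}\cong W_\gamma$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eq:gram}, the set $Z$ is $A$-stable, and no $t\in Z$ has $t_n$ in the span of $t_1,\dots,t_{n-1}$. Hence
\[ Z=Z^\circ\sqcup Z_1\sqcup\dots\sqcup Z_{n-1}. \]
Here $Z^\circ$ is the open set of independent tuples. The locally closed set $Z_i$ consists of the tuples in which $t_i$ is the first member lying in the span of its predecessors.

On $Z_i$ there is a unique relation $t_i+\sum_{j<i}b_j(t)t_j=0$, and the $b_j$ are continuous. Fix $x\in F$ with $\psi(x)\ne1$; then also $\psi(x/2)\neq1$. Let $a_t\in A$ be the column operation that adds $x$ times this relation to $t_{i+1}$. Then
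\[ ta_t=t,\qquad\psi_A(a_t)\ne1 . \]
Given $\Phi\in\Sc(Z_i)$, choose a compact open subgroup $K\subset A$ containing $a_t$ for all $t\in\operatorname{supp}\Phi$. The average $t\mapsto\int_K\Phi(ta)\psi_A(a)\,da$ transforms under $K$ by $\psi_A^{-1}$, so it vanishes on $(\operatorname{supp}\Phi)K$. It is also supported there, so it is zero. Thus the strata $Z_i$ contribute nothing to the coinvariants.

By Witt's theorem, $Z^\circ=Gz$. This orbit contains $zA$, so Lemma~\ref{lem:frame} gives a surjection $R\to A$ whose kernel is the stabiliser of $z$. Therefore
\[ \Sc(Z^\circ)\cong\ind_R^G\Sc(A),\qquad \Phi\mapsto\big(g\mapsto(a\mapsto\Phi(g^{-1}za))\big), \]
where $R$ acts on $\Sc(A)$ by left translation and $A$ by right translation. The $(A,\psi_A^{-1})$-coinvariants of $\Sc(A)$ form a line, given by integration against $\psi_A$. By Lemma~\ref{lem:frame}, $R$ acts on this line by $\chi_\gamma$. This proves (i).

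(ii) By (T2), the group $N_X$ acts on the value at $t\in E^n$ through a character. By \eqref{eq:chi} and \eqref{eq:match}, this character is $\chi_{\gamma'}^{-1}$ exactly when $t\in Z$. A function supported off $Z$ is therefore killed by the twisted average over a large compact subgroup of $N_X$. So the $(N_X,\chi_{\gamma'}^{-1})$-coinvariants of $\omega$ are $\Sc(Z)$. Now apply (i).
\end{proof}

\section{`Hook-type' partitions}\label{sec:hook}

Call $\sigma\in\Irr(G')$ \emph{$\psi$-generic} if
\[ \Hom_N(\sigma,\chi_{\gamma'}^{-1})\cong\Hom_{G'}(\ind_N^{G'}\chi_{\gamma'},\sigma^\vee) \]
is non-zero. For orthogonal $E'$, call $\sigma$ \emph{$\psi^+$-generic} if some non-zero functional in this space is also $s$-invariant; compare \cite{AG}. The functionals of \cite[Definition 2.2]{GW} are invariant under the whole centraliser of $\gamma'$, which contains $s$.

\subsection{All cases at once}

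\begin{thm}\label{thm:main}
Suppose that $\gamma$ matches $\gamma'$.
\begin{itemize}
\item[(i)] Every irreducible quotient of $W_\gamma$ is $\theta_\psi(\sigma)$ for some $\sigma\in\Irr(G')$.
\item[(ii)] If $\sigma$ is $\psi$-generic and $\theta_\psi(\sigma)\ne0$, then $\theta_\psi(\sigma)$ is a quotient of $W_\gamma$.
\item[(iii)] If $\sigma$ is $\psi$-generic and $E$ has Witt index at least $n+1$, then $\theta_\psi(\sigma)\ne0$. If $E$ is symplectic and $\sigma$ is $\psi^+$-generic, Witt index $n$ suffices.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Proposition~\ref{prop:key}, an irreducible quotient of $W_\gamma$ is a quotient of $\omega|_G$. Apply (T1).

(ii) Compose the surjection $\omega\to\theta_\psi(\sigma)\otimes\sigma$ with a Whittaker functional of $\sigma$. The resulting surjection onto $\theta_\psi(\sigma)$ factors through $\omega_{N,\chi_{\gamma'}^{-1}}\cong W_\gamma$.

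(iii) We must show that $\sigma$ is a quotient of $\omega|_{G'}$. By (T3), $\sigma^\vee$ is $\psi$-generic for a regular triple $\gamma''$ with the same group $N$. Indeed, for orthogonal $E'$ take $\gamma''=\gamma'$. For symplectic $E'$, conjugate $\gamma'$ by the similitude which is $1$ on $X$ and $-1$ on $X^*$.

Let $H'$ be $\{1,s\}$ in the first case, and the kernel of $G'\to\Sp(E')$ in the second. A Whittaker functional of $\sigma^\vee$ can be chosen to transform under $H'$ by a character $\eta$. If $\sigma$ is $\psi^+$-generic, we take $\eta=1$. By Frobenius reciprocity,
\[ \sigma\ \text{ is a quotient of }\ \ind_{H'N}^{G'}(\eta\,\chi_{\gamma''}). \]

The triple $\gamma''$ is of hook type. Its frames have length $m=n$ for orthogonal $E'$, and $m=n+1$ for symplectic $E'$. By hypothesis we can write $E=E_1\perp E_2$ with $E_1$ split of dimension $2m$. Let $\omega_2$ be the Weil representation attached to $E_2$. Then (T2) and Proposition~\ref{prop:key}(i), applied to $E'$, give
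\[ \omega|_{G'}=\Sc(E'^m)\otimes\omega_2\ \twoheadrightarrow\ W_{\gamma''}\otimes\omega_2=\ind_{H'N}^{G'}(\chi_{\gamma''}\otimes\omega_2). \]
It remains to find a non-zero $N$-invariant functional on $\omega_2$ that transforms under $H'$ by $\eta$.

If $E'$ is symplectic, take evaluation at $0$ on $\omega_2=\Sc(E_2^n)$. When $H'\neq1$, it acts by its non-trivial character on both $\omega_2$ and $\sigma$, as required.

If $E'$ is orthogonal, then $\omega_2=\Sc(E'^q)$ with $2q=\dim E_2$. For $\eta=1$, evaluate at $0$ again. For $\eta\ne1$ we have $q\ge1$. Let $E'_+$ be the sum of the positive weight spaces, and take
\[ \Phi\mapsto\int_{E'_+}\big(\Phi(x+w,0,\dots,0)-\Phi(x-w,0,\dots,0)\big)\,dx . \]
This works because $N$ preserves the two cosets $E'_+\pm w$ and their measures, while $s$ exchanges them.
\end{proof}

We now read off the statements of \cite{GW}. All spaces are split, and each hook-type triple is paired with a regular triple that it matches.

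\subsection{Even orthogonal groups}
Let $1\le a\le k-1$. Let $\gamma_1$ and $\gamma_2$ be triples for $\O_{2k}$ with partitions $[2k-2a-1,1^{2a+1}]$ and $[2a-1,1^{2k-2a+1}]$. Put $G_1'=\Sp_{2k-2a}$ and $G_2'=\Sp_{2a}$.

\begin{thm}\label{thm:even}
For $i=1,2$, every irreducible quotient of $W_{\gamma_i,\mathrm{triv},\psi}$ is $\theta_\psi(\sigma)$ for some $\sigma\in\Irr(G_i')$. For every $\psi$-generic $\sigma\in\Irr(G'_i)$, the lift $\theta_\psi(\sigma)$ is non-zero and is an irreducible quotient of $W_{\gamma_i,\mathrm{triv},\psi}$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} with $n=k-a$ and with $n=a$. In both cases $k\ge n+1$.
\end{proof}

\subsection{Odd orthogonal groups}
Let $2\le a\le k$. Let $\gamma_1$ be a triple for $\O_{2k+1}$ with partition $[2k-2a+1,1^{2a}]$. Let $\gamma_2$ be a triple for $\Sp_{2k}$ with partition $[2a-2,1^{2k-2a+2}]$.

\begin{thm}\label{thm:odd}
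\leavevmode
\begin{itemize}
\item Every irreducible quotient of $W_{\gamma_1,\mathrm{triv},\psi}$ is $\theta_\psi(\sigma)$ for some $\sigma\in\Irr(\Mp_{2k-2a+2})$. For every $\psi$-generic $\sigma$, the lift $\theta_\psi(\sigma)$ is non-zero and is such a quotient.
\item Every irreducible quotient of $W_{\gamma_2,\rho,\psi}$ is $\theta_\psi(\sigma)$ for some $\sigma\in\Irr(\O_{2a})$. For every $\psi^+$-generic $\sigma$, the lift $\theta_\psi(\sigma)$ is non-zero and is such a quotient. If $a<k$, this holds for every $\psi$-generic $\sigma$.
\end{itemize}
\end{thm}

\begin{proof}
For the first part, apply Theorem~\ref{thm:main} with $n=k-a+1\le k-1$. For the second, apply it with $n=a$ and use Lemma~\ref{lem:FJ}.
\end{proof}

\subsection{Closing remarks}

\begin{rem}
Proposition~\ref{prop:key}(ii) gives, for every $\pi\in\Irr(G)$,
\begin{equation}\label{eq:mult}
\Hom_G(W_\gamma,\pi)\cong\Hom_N(\Theta(\pi),\chi_{\gamma'}^{-1}).
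\end{equation}
This is the transfer identity that \cite{GW} takes from Gomez and Zhu. Neither it nor Theorem~\ref{thm:main} requires $E$ to be split.
\end{rem}

\begin{rem}\label{rem:sign}
For $a=k$, the $s$-invariance in Theorem~\ref{thm:odd} cannot be dropped. Take $k=2$, and let $\gamma$ be a regular triple for $\Sp_2$ matching the triple $\gamma'$ for $\O_4$. Choose a supercuspidal $\tau\in\Irr(\Sp_2)$ that is a quotient of $W_\gamma$. Then $\sigma=\Theta(\tau)$ has a Whittaker functional by \eqref{eq:mult}, and it is irreducible because $\tau$ is supercuspidal \cite{Ku}.

The twist $\sigma\otimes\det$ is $\psi$-generic as well. By the conservation relation \cite{SZ}, the ranks of first occurrence of $\sigma$ and $\sigma\otimes\det$ add up to $4$. Hence the lift of $\sigma\otimes\det$ to $\Sp_4$ is zero.
\end{rem}

\end{document}
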